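# Exact Error Exponent Regions and Universal Decoders for Multi-Antenna Broadcast Channels

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the optimal trade-off between rates and error exponents, over all codes and decoders, for Gaussian broadcast channels with any number of users and a channel matrix of full row rank. Under a covariance constraint, we prove that a sphere-packing bound is attained by Marton codes with maximum mutual information (MMI) decoders, which do not know the channel. The result covers the entire rate region whenever the exponents add up to less than half the signal-to-noise ratio of the weakest mode. It holds with ordinary decoding above the critical rates, and with lists of bounded size otherwise. We obtain the exact region of the multi-antenna asymmetric broadcast channel under the same hypothesis. For single-antenna receivers and a total power constraint, we find the complete exponent region near every capacity boundary point with positive rates.

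## 1 Introduction

In the broadcast channel (BC) of Cover [1], one transmitter serves several receivers. Its capacity region is known for a few families, among them the degraded BC [2], the asymmetric BC (ABC) [3] and the multi-antenna Gaussian BC [4]. The last of these is the standard model of a cellular downlink, and it is in general not degraded.

Error exponents describe how reliably the rates inside these regions can be conveyed. For one user, the random coding and sphere-packing exponents agree above a critical rate [5], [6]. For broadcasting, most of what is known is on the achievability side. Gallager [2], Körner and Sgarro [7], and Kaspi and Merhav [8] bounded the exponents of superposition codes. Averbuch and Merhav [9] computed these exponents exactly and attained them with universal decoders. Such results concern one ensemble, and leave open whether other codes are more reliable.

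On the converse side, Haroutunian's change of measure [10] yields outer bounds for networks [11]. Weng, Pradhan and Anastasopoulos [12] introduced error exponent regions and gave inner and outer bounds for Gaussian channels. Exponents of single-user dirty paper coding were studied in [13], [14]. Recently, Tan [15] found the second-order region of the scalar Gaussian BC, and Bao, Xu and You [16] gave finite-length sphere-packing bounds for that channel under successive decoding. We know of no earlier exact exponent region for a multi-antenna BC.

Two gaps separate the usual inner and outer bounds. First, the converse minimizes over test channels that see only the input. A random coding exponent minimizes over test channels that also see the auxiliary variables, such as the cloud center in [9]. Second, the converse lets the code parameters depend on the test channel, whereas an actual code must be chosen first. Time-sharing does not repair this, because atypical noise can concentrate on one time segment.

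We close both gaps when the channel matrix has full row rank. This is the generic situation when the transmitter has at least as many antennas as all receivers together. We show that the optimal dirty paper auxiliaries are then linear functions of the input, which removes the first gap. For the second, we squeeze the weighted sum capacity between two differentiable functions of the test channel. One comes from Marton's bound [17] and the other from uplink–downlink duality [19], [20]. Equating their gradients produces a saddle point. It also shows that a single Marton code, without time-sharing, serves an entire face of the region.

We do not settle the finite-alphabet ABC of [9], or rank-deficient channels such as the scalar Gaussian BC. Nor do we settle ordinary decoding at low rates, which is open even for one user.

Section 2 sets up the problem and quotes two capacity theorems. Section 3 states the results. The converse is proved in Section 4, the saddle point in Section 5, and achievability in Section 6. The Appendix treats the total power constraint.

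## 2 Notation Conventions and Problem Formulation

### 2.1 Notation Conventions

Logarithms are natural, and all Gaussian vectors are real with zero mean. The symbol $\preceq$ denotes the positive semidefinite order, and $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. We write $w>0$ when every coordinate of $w$ is positive.

A sequence of $n$ vectors is a bold matrix $\mathbf x$ with rows $x_t^T$. Its empirical covariance is $\hat S(\mathbf x)=\mathbf x^T\mathbf x/n$. A hatted information measure is computed under the Gaussian law whose covariance is the joint empirical covariance of its arguments. For example,

$$\hat I(\mathbf u;\mathbf y)=\frac12\log\frac{\det\hat S(\mathbf u)\,\det\hat S(\mathbf y)}{\det\hat S(\mathbf u,\mathbf y)}.$$

### 2.2 Problem Formulation

Receiver $k\in\{1,\dots,K\}$ observes $Y_k=\tilde H_k\tilde X+N_k$, where $N_k\sim\mathcal N(0,I_{r_k})$ is independent over time. We assume that the stacked matrix $\tilde H$ has rank $r=\sum_k r_k$. Taking $X=\tilde H\tilde X\in\mathbb R^r$ as the input gives

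$$Y_k=H_kX+N_k,$$

where $H_k$ is the $k$-th block of rows of $I_r$. Let $W_k(y|x)$ denote this transition density. We impose one of two constraints on every codeword.

- **Covariance constraint:** $\hat S(\mathbf x)\preceq S$, with $S\succ0$. A physical constraint $\tilde S\succ0$ corresponds to $S=\tilde H\tilde S\tilde H^T$, through the lifting $\tilde x=\tilde S\tilde H^TS^{-1}x$.
- **Power constraint:** $\operatorname{tr}\Lambda_0\hat S(\mathbf x)\le P$, with $\Lambda_0=(\tilde H\tilde H^T)^{-1}$. This corresponds to total physical power $P$, through $\tilde x=\tilde H^T\Lambda_0x$.

User $k$ has $M_k$ equiprobable messages, and the users' messages are independent. Decoder $k$ outputs a list of at most $L_k$ messages, where $\log L_k=o(n)$. The case $L_k=1$ is ordinary decoding. Let $P_{e,k}$ be the average probability that the list misses the transmitted message.

For $E=(E_1,\dots,E_K)>0$, let $\mathcal R(E)$ be the set of rate vectors $R\ge0$ for which some sequence of codes satisfies

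$$\liminf_n \tfrac1n\log M_k\ge R_k,\qquad \liminf_n\left(-\tfrac1n\log P_{e,k}\right)\ge E_k\qquad\text{for all }k.$$

This set is closed, by a diagonal argument. In the ABC we have $K=2$, receiver 2 decodes message 2, and receiver 1 decodes both messages. We denote the corresponding set by $\mathcal R_{\rm ABC}(E)$.

### 2.3 Preliminaries

A *test channel* $\tau_k=(G_k,\Sigma_k)$ for user $k$ is $Y_k=G_kX+N_k'$, with $N_k'\sim\mathcal N(0,\Sigma_k)$ and $\Sigma_k\succ0$. Write $\tau=(\tau_1,\dots,\tau_K)$, let $G$ be the stack of the $G_k$, and let $\tau^0$ be the true channel.

Let $\mathcal C(\tau,S)$ be the capacity region of $\tau$ under the covariance constraint $S\succeq0$, and put

$$f_w(\tau,S)=\max_{R\in\mathcal C(\tau,S)}w\cdot R.$$

**Fact A** (Weingarten, Steinberg and Shamai [4]). For arbitrary $G_k$, the region $\mathcal C(\tau,S)$ is the convex hull of the nonnegative vectors dominated by *dirty paper points*. Such a point is specified by an order of the users and matrices $\Gamma_k\succeq0$ with $\sum_k\Gamma_k\preceq S$. Its coordinates are

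$$R_k=\frac12\log\frac{\det\big(\Sigma_k+G_k(\Gamma_k+\Gamma_{>k})G_k^T\big)}{\det\big(\Sigma_k+G_k\Gamma_{>k}G_k^T\big)},\tag{1}$$

where $\Gamma_{>k}$ is the sum of the $\Gamma_j$ over the users that follow $k$.

In particular, $f_w$ is continuous in $(\tau,S)$. It is concave in $S$, by concatenation of codes.

**Fact B** (Vishwanath, Jindal and Goldsmith [19]). Let $\Lambda\succ0$. The union of $\mathcal C(\tau,S)$ over $\operatorname{tr}\Lambda S\le P$ is the sum-power capacity region of the multiple-access channel with matrices $B_k^T$, where $B_k=\Sigma_k^{-1/2}G_k\Lambda^{-1/2}$. For $w_1\ge\dots\ge w_K\ge w_{K+1}=0$, its weighted sum capacity is

$$F_w(\tau,\Lambda,P)=\max_{Q_k\succeq0,\ \sum_k\operatorname{tr}Q_k\le P}\ \sum_{k=1}^K\frac{w_k-w_{k+1}}2\log\det\Big(I+\sum_{j\le k}B_j^TQ_jB_j\Big).\tag{2}$$

The cited theorem has $\Lambda=I$, and the general case follows by a change of input coordinates. Unsorted weights are handled by relabeling the users.

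If $w>0$ and $G$ is invertible, the last term of (2) is strictly concave in $(Q_1,\dots,Q_K)$. The maximizer is then unique.

## 3 Main Results

### 3.1 Exact Error Exponent Regions

The divergence of a test channel from $W_k$, under an input of covariance $S$, is

$$d_k(\tau_k,S)=\tfrac12\Big[\|(G_k-H_k)S^{1/2}\|_F^2+\operatorname{tr}\Sigma_k-r_k-\log\det\Sigma_k\Big].$$

Let $\mathcal B_k=\{\tau_k:d_k(\tau_k,S)\le E_k\}$ and $\mathcal B=\prod_k\mathcal B_k$. These sets are convex, and they are compact when $S\succ0$. The *sphere-packing region* is

$$\mathcal O(S,E)=\bigcap_{\tau\in\mathcal B}\mathcal C(\tau,S).$$

Now let $X\sim\mathcal N(0,S)$ with $S\succ0$. For linear functions $U,B$ of $X$, define

$$\Phi_k(U|B)=\min_{\tau_k\in\mathcal B_k}I_{\tau}(U;Y_k|B).$$

We omit $B$ when it is constant.

A *splitting* is a tuple $(U_1,\dots,U_K)=AX$, with $A$ invertible and $U_k\in\mathbb R^{r_k}$. For a set $J$ of users, put $T(J)=\sum_{k\in J}h(U_k)-h(U_J)$. The *Marton polytope* of the splitting is

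$$\mathcal M(U)=\Big\{R\ge0:\ \sum_{k\in J}R_k\le\sum_{k\in J}\Phi_k(U_k)-T(J)\ \text{ for all nonempty }J\Big\}.\tag{3}$$

Let $\mathcal I(S,E)$ be the closure of the union of these polytopes. No convex hull is taken.

Finally, let $\lambda_{\min}$ and $\lambda_{\max}$ be the extreme eigenvalues of $S$, and define

$$\sigma=\sqrt{\lambda_{\min}}-\sqrt{2\textstyle\sum_kE_k},\qquad z_k=\frac12\log\Big(1+\frac{\sigma^2}{2+4E_k}\Big),\qquad\bar\rho_k=\sqrt{\frac{4E_k(1+4E_k+\lambda_{\max})}{z_k}}.$$

**Theorem 1.** Under the covariance constraint, suppose that $\sum_kE_k<\lambda_{\min}/2$ and that $L_k\ge\bar\rho_k$ for all $k$. Then

$$\mathcal R(E)=\mathcal O(S,E)=\mathcal I(S,E).$$

Moreover, for every $w>0$,

$$\max_{R\in\mathcal R(E)}w\cdot R=\min_{\tau\in\mathcal B}f_w(\tau,S).$$

In particular, these identities hold for ordinary decoding if all $\bar\rho_k\le1$, which is the case for all sufficiently small exponents.

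**Theorem 2.** Consider the ABC under the covariance constraint. Suppose that $E_1+E_2<\lambda_{\min}/2$, $L_1\ge\lceil\bar\rho_1\rceil^2$ and $L_2\ge\bar\rho_2$. Then

$$\mathcal R_{\rm ABC}(E)=\{R\in\mathcal O(S,E):\ R_1+R_2\le\Phi_1(X)\}.$$

This region is attained by two-layer superposition codes with rate splitting.

**Theorem 3.** Consider the power constraint and ordinary decoding. Let $w>0$ be such that the maximizer of (2) at $(\tau^0,\Lambda_0,P)$ has $Q_k\succ0$ for all $k$. There is $\eta>0$ such that, for every $R$ with $w\cdot R>F_w(\tau^0,\Lambda_0,P)-\eta$ and every $E>0$, the following are equivalent:

1. $R\in\mathcal R(E)$.
2. $R\in\mathcal O(S,E)$ for some $S\succeq0$ with $\operatorname{tr}\Lambda_0S\le P$.
3. $R\in\mathcal I(S,E)$ for some $S\succ0$ with $\operatorname{tr}\Lambda_0S\le P$.

If all $r_k=1$, every capacity boundary point with positive coordinates maximizes $w\cdot R$ for such a $w$.

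We add three comments.

- The constants $\bar\rho_k$ are crude. At a point of $\mathcal O(S,E)$ that maximizes $w\cdot R$ with $w>0$, the proof needs only $L_k\ge\rho_k$. Here $\rho_k$ is the Gallager parameter that Lemma 2 assigns to $U_k$ in the optimal splitting. The condition $\rho_k\le1$ is the usual requirement that user $k$ operate above its critical rate.
- The hypothesis on $\sum_kE_k$ keeps the matrix $G$ of every test channel invertible. For one user with one antenna it reads $E<S/2$, which is the whole range in which the sphere-packing rate is positive.
- The region $\mathcal I(S,E)$ turns out to be convex, although time-sharing generally costs exponent.

### 3.2 Universal Decoders

Our decoders use the Gaussian form of the MMI metric (compare [7], [22]). With private messages, each message $m$ of user $k$ owns a bin of auxiliary codewords. The decoder ranks the messages by

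$$\max_{\mathbf u\ \text{in the bin of }m}\hat I(\mathbf u;\mathbf y_k).\tag{4}$$

In the ABC, receiver 2 ranks the cloud centers by $\hat I(\mathbf u;\mathbf y_2)$, and receiver 1 ranks the codewords by $\hat I(\mathbf x;\mathbf y_1)$. When lists are used, receiver 1 ranks each cloud by its best codeword. It keeps the best $\lceil\bar\rho_1\rceil$ clouds, and the best $\lceil\bar\rho_1\rceil$ codewords in each.

**Theorem 4.** All the achievability claims in Theorems 1–3 hold with these decoders.

The codes are designed for the channel, but the decoders use only the codebooks. In [9], universal decoders were shown to match maximum likelihood decoding on a given ensemble. In the present setting they match the best decoder of the best code.

## 4 A Sphere-Packing Bound

**Lemma 1.** Suppose that the empirical covariances of all codewords lie in a compact set $\mathcal S$. If $R\in\mathcal R(E)$, then $R\in\mathcal O(S,E)$ for some $S\in\mathcal S$. Under the covariance constraint, $S$ may be taken to be the constraint matrix. These statements hold for arbitrary matrices $H_k$.

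**Proof.** For each $j$, cover $\mathcal S$ by finitely many balls of radius $1/j$ centered in $\mathcal S$. For infinitely many $n$, one fixed ball contains the empirical covariances of a fixed positive fraction of the message tuples. Let $S$ be a limit point of the centers of these balls.

Then for every $\delta>0$ there is $c>0$ with the following property. For infinitely many $n$, the set $\mathcal A_n$ of message tuples with $\hat S(\mathbf x)\preceq S+\delta I$ has density at least $c$. Under the covariance constraint, this holds with the constraint matrix and $c=1$.

Fix $\tau$ with $d_k(\tau_k,S)<E_k$ for all $k$. Choose $\delta,\eta>0$ so that $d_k(\tau_k,S+\delta I)\le E_k-2\eta$.

Let $m\in\mathcal A_n$. Under $\tau_k$, the log-likelihood ratio of $\tau_k$ against $W_k$ has mean at most $n(E_k-2\eta)$ and variance $O(n)$, uniformly in $m$. Chebyshev's inequality and a change of measure [10] give

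$$\Pr\nolimits_{\tau}\{\text{error at }k\mid m\}\le O(1/n)+e^{n(E_k-\eta)}\Pr\nolimits_{\tau^0}\{\text{error at }k\mid m\}.$$

The average of the right side over $\mathcal A_n$ tends to zero. Hence there is a set $\mathcal G_n\subseteq\mathcal A_n$, of density at least $c/2$ among all tuples, on which every conditional error probability under $\tau$ is $o(1)$.

We turn this into an ordinary code for $\tau$ by a random relabeling, in the spirit of [23]. Give user $k$ a set of $\lceil M_k/(n^2L_k)\rceil$ new messages. Assign to each new message $n$ labels, drawn independently and uniformly from the old message set.

Given $K$ new messages, the encoder forms the tuple of their $j$-th labels, for $j=1,\dots,n$. It sends the old codeword of the first such tuple that lies in $\mathcal G_n$. With probability at most $(1-c/2)^n$ there is none, and it sends zero.

Receiver $k$ declares the unique new message that has a label in its old list. The labels of the wrong messages are independent of that list. The probability that one of them lies in the list is therefore at most $1/n$.

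Some relabeling thus gives codes for $\tau$ with vanishing error probability, asymptotic rates at least $R$, and covariance constraint $S+\delta I$. Hence $R\in\mathcal C(\tau,S+\delta I)$. Let $\delta\to0$, and then extend to all $\tau\in\mathcal B$ by continuity. $\square$

## 5 Analysis of the Worst Test Channels

### 5.1 A Single Receiver

Fix a user and drop the index $k$. We will use the fact that every $\tau\in\mathcal B$ satisfies

$$\|\Sigma\|\le2+4E,\qquad\|GSG^T\|\le2\lambda_{\max}+4E.\tag{5}$$

The first bound follows from $s-1-\log s\ge s/2-1$. The second follows from $\|(G-H)S^{1/2}\|\le\sqrt{2E}$.

**Lemma 2.** Let $(B,U)$ be a linear function of $X$ with nonsingular covariance, and put $g(\tau)=I_\tau(U;Y|B)$. Suppose that $\tau\in\mathcal B$ satisfies $g(\tau)>0$ and

$$\nabla g(\tau)\cdot(\tau'-\tau)\ge0\quad\text{for all }\tau'\in\mathcal B.\tag{6}$$

Define $i(x,y)=\log\big[p_\tau(y|u,b)/p_\tau(y|b)\big]$. Then $g(\tau)=\Phi$, where $\Phi=\Phi(U|B)$. Furthermore, there are $\rho>0$ and a function $c(x)$, equal to a quadratic form plus a constant, such that

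$$\int W(y|x)e^{-\rho i(x,y)}dy=e^{-c(x)},\qquad\mathbb E\,c(X)=E+\rho\Phi,\tag{7}$$

$$\rho^2\le4E(1+4E+\lambda_{\max})/\Phi.\tag{8}$$

**Proof.** Let $C_0=\operatorname{Cov}(Y|B)$ and $C_1=\operatorname{Cov}(Y|U,B)$ under $\tau$. Then $C_1\preceq C_0$, and $C_1\ne C_0$ because $g(\tau)>0$. Thus $\partial g/\partial\Sigma=\frac12(C_0^{-1}-C_1^{-1})$ is nonzero.

The true channel satisfies the convex constraint $d\le E$ strictly. So (6) yields a multiplier $\rho>0$ with

$$\nabla d(\tau)+\rho\nabla g(\tau)=0,\qquad d(\tau)=E.$$

By Bayes' rule, $i=\log[p_\tau(u|y,b)/p(u|b)]$. Nonnegativity of divergence gives

$$g(\tau')\ge\mathbb E_{\tau'}i\quad\text{for all }\tau',\tag{9}$$

with equality at $\tau'=\tau$. The two sides therefore have the same gradient at $\tau$. Hence $\tau$ is a stationary point of $d(\tau')+\rho\,\mathbb E_{\tau'}i$.

As a function of $y$, the expression $\log W(y|x)-\rho i(x,y)$ equals $-\frac12y^T\Theta y+y^TDx$ plus a term that depends only on $x$. Here $D$ is a fixed matrix and

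$$\Theta=I-\rho(C_1^{-1}-C_0^{-1})\preceq I.$$

Consequently,

$$d(\tau')+\rho\,\mathbb E_{\tau'}i=-\tfrac12\log\det\Sigma'+\tfrac12\operatorname{tr}\Theta(\Sigma'+G'SG'^T)-\operatorname{tr}DSG'^T+\text{const}.$$

Stationarity at $\tau$ says that $\Sigma^{-1}=\Theta$ and $\Theta G=D$. If $V$ is the transition density of $\tau$, this means that

$$W(y|x)e^{-\rho i(x,y)}=e^{-c(x)}V(y|x),\tag{10}$$

with $c$ of the stated form.

Take logarithms in (10) and average under $\tau'$. This gives $d(\tau')+\rho\,\mathbb E_{\tau'}i\ge\mathbb E\,c(X)$, with equality at $\tau$. Thus $\mathbb E\,c(X)=E+\rho g(\tau)$. Combining this with (9) gives $g(\tau')\ge g(\tau)$ for all $\tau'\in\mathcal B$. So $g(\tau)=\Phi$, and (7) follows.

For (8), note that (10) gives $\nabla_y\log(V/W)=-\rho\nabla_yi$. The mean squared norms of the two sides under $\tau$ are

$$\|(G-H)S^{1/2}\|_F^2+\operatorname{tr}(\Sigma+\Sigma^{-1}-2I)=\rho^2\operatorname{tr}(C_1^{-1}-C_0^{-1}).$$

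We have $\Sigma=\Theta^{-1}\succeq I$, and $s+1/s-2\le2(s-1-\log s)$ for $s\ge1$. The left side is therefore at most $4E$. On the right,

$$\operatorname{tr}(C_1^{-1}-C_0^{-1})\ge\frac{\operatorname{tr}\big(C_0^{1/2}C_1^{-1}C_0^{1/2}-I\big)}{\|C_0\|}\ge\frac{2\Phi}{\|C_0\|}.$$

Finally, $\|C_0\|\le2(1+4E+\lambda_{\max})$ by (5). $\square$

Every minimizer of $g$ on $\mathcal B$ satisfies (6). Lemma 2 therefore supplies a parameter $\rho$ whenever $\Phi(U|B)>0$.

### 5.2 A Saddle Point

For a given order of the users, $U_{<k}$ denotes the collection of auxiliaries that precede $U_k$.

**Lemma 3.** For every splitting, every order of the users, every $\tau$ and every $w\ge0$,

$$m(\tau):=\sum_kw_k\big[I_\tau(U_k;Y_k)-I(U_k;U_{<k})\big]\le f_w(\tau,S).\tag{11}$$

Moreover, $\mathcal M(U)\subseteq\mathcal O(S,E)$.

**Proof.** The $k$-th bracket is at most $I_\tau(U_k;Y_k|U_{<k})$. This is the rate (1) for

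$$\Gamma_k=\operatorname{Cov}(X|U_{<k})-\operatorname{Cov}(X|U_{\le k}),$$

which proves (11).

Now let $R\in\mathcal M(U)$, $\tau\in\mathcal B$ and $w\ge0$. Order the users by decreasing weight. Apply (3) to $J=\{1,\dots,k\}$, multiply by $w_k-w_{k+1}$, and sum over $k$. The result is $w\cdot R\le m(\tau)\le f_w(\tau,S)$. Since $w\ge0$ is arbitrary, $R\in\mathcal C(\tau,S)$. $\square$

**Lemma 4.** Assume that $\sum_kE_k<\lambda_{\min}/2$. Let $w>0$, and let $\tau^*$ minimize $f_w(\cdot,S)$ on $\mathcal B$. Then $w\cdot R$ has the same set of maximizers on $\mathcal O(S,E)$ as on $\mathcal C(\tau^*,S)$. There is one splitting $U$ whose polytope $\mathcal M(U)$ contains all these maximizers, and each of them satisfies $R_k\ge z_k$ for all $k$.

**Proof.** Write $\tau^*=(G_k,\Sigma_k)_{k\le K}$. Since $\|(G-I)S^{1/2}\|_F^2\le2\sum_kE_k$, we have

$$GSG^T\succeq\sigma^2I,\qquad\sigma>0.\tag{12}$$

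In particular, $G$ is invertible.

*Step 1: a differentiable upper bound.* We first show that

$$S'\preceq S'',\ S'\ne S''\quad\Longrightarrow\quad f_w(\tau^*,S')<f_w(\tau^*,S'').\tag{13}$$

Take an optimal dirty paper point for $S'$, and add a layer of covariance $S''-\sum_k\Gamma_k\ne0$ at the head of the order. Because $G$ is invertible, some receiver $j$ sees this layer. Assign the layer to a duplicate of receiver $j$. By (1), applied to $K+1$ users, it has positive rate and leaves the other rates unchanged. Receiver $j$ can decode both of its messages, which proves (13).

The concave function $f_w(\tau^*,\cdot)$ has a supergradient $\Lambda$ at the interior point $S$. Applying (13) to $S$ and $S+vv^T$ shows that $\Lambda\succ0$. The supergradient inequality shows that $S$ maximizes $f_w(\tau^*,S')$ subject to $\operatorname{tr}\Lambda S'\le\operatorname{tr}\Lambda S$.

Put $F(\tau)=F_w(\tau,\Lambda,\operatorname{tr}\Lambda S)$. Fact B gives

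$$f_w(\tau,S)\le F(\tau)\quad\text{for all }\tau,\qquad\text{with equality at }\tau^*.\tag{14}$$

Hence $\tau^*$ also minimizes $F$ on $\mathcal B$. The maximizer in (2) is unique at $\tau^*$, so $F$ is differentiable there by Danskin's theorem [26].

*Step 2: ranks and rates of optimal points.* Let $R$ be any dirty paper point that maximizes $w\cdot R$ on $\mathcal C(\tau^*,S)$, with covariances $\Gamma_k$. By (13), $\sum_k\Gamma_k=S$.

Let $\Pi_k$ be the orthogonal projection onto the range of $\Gamma_k^{1/2}G_k^T$. Replace $\Gamma_k$ by $\Gamma_k^{1/2}\Pi_k\Gamma_k^{1/2}\preceq\Gamma_k$. This preserves $G_k\Gamma_kG_k^T$ and does not increase anyone's interference, so no rate decreases. By (13), the replacement cannot change $\Gamma_k$. Thus $\operatorname{rank}\Gamma_k=\operatorname{rank}G_k\Gamma_k\le r_k$.

The $\Gamma_k$ add up to a matrix of rank $r=\sum_kr_k$. It follows that

$$\operatorname{rank}\Gamma_k=\operatorname{rank}G_k\Gamma_k=r_k,\tag{15}$$

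and that the ranges of the $\Gamma_k$ form a direct sum equal to $\mathbb R^r$.

Next fix $k$. Let $\bar G$ consist of the rows of $G$ that belong to the other users, and put $\Pi=S\bar G^T(\bar GS\bar G^T)^{-1}\bar G$. If $K=1$, put $\Pi=0$. Make three changes:

- replace $\Gamma_j$ by $\Pi\Gamma_j\Pi^T$ for $j\ne k$;
- replace $\Gamma_k$ by $S-\Pi S\Pi^T=\operatorname{Cov}(X|\bar GX)$;
- move user $k$ to the end of the order.

The total covariance is still at most $S$. Since $\bar G\Pi=\bar G$, no other user's rate decreases. By (12), $\operatorname{Cov}(G_kX|\bar GX)\succeq\sigma^2I$, so by (5) user $k$ now has rate at least $z_k$. Optimality of the original point forces $R_k\ge z_k$.

*Step 3: the associated splitting.* Write $X=\sum_kV_k$, with independent $V_k\sim\mathcal N(0,\Gamma_k)$. Because the ranges form a direct sum, each $V_k$ is a linear function of $X$.

Let $V_{<k}$ and $V_{>k}$ be the sums of the layers before and after $k$. Put $Z_k=G_k(V_k+V_{>k})+N_k'$, and write $\mathbb E[V_k|Z_k]=D_kZ_k$. Following Costa [18], in the vector form of [21], define

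$$U_k=V_k+D_kG_kV_{<k}.$$

This variable takes values in the range of $\Gamma_k$, which we identify with $\mathbb R^{r_k}$. The tuple $U_{\le k}$ and the first $k$ layers determine each other, so $U$ is a splitting.

The estimation error $U_k-D_kY_k=V_k-D_kZ_k$ is independent of $Z_k$ and of $V_{<k}$. It is therefore independent of $Y_k$, and

$$I_{\tau^*}(U_k;Y_k)-I(U_k;U_{<k})=h(V_k)-h(V_k|Z_k)=R_k.\tag{16}$$

It also follows that $\operatorname{Cov}(U_k,Y_k)=D_k\operatorname{Cov}(Y_k)$. By (15), this matrix has rank $r_k$. Thus $U_k$ and $\mathbb E[Y_k|U_k]$ are invertible linear functions of each other.

*Step 4: comparison of gradients.* Form the function $m$ of (11) from this splitting and this order. By (11), (14) and (16), we have $m\le F$ everywhere, with equality at $\tau^*$. Both functions are differentiable at $\tau^*$, and so

$$w_k\,\nabla_{\tau_k}I_\tau(U_k;Y_k)\big|_{\tau^*}=\nabla_{\tau_k}F(\tau^*)\qquad\text{for all }k.\tag{17}$$

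Since $\tau^*$ minimizes $F$ on the product set $\mathcal B$, condition (6) holds for each user. Also $I_{\tau^*}(U_k;Y_k)\ge R_k>0$. Lemma 2 now gives $I_{\tau^*}(U_k;Y_k)=\Phi_k(U_k)$.

By the chain rule, $\sum_{k\in J}I(U_k;U_{<k})\ge T(J)$. Together with (16), this shows that $R\in\mathcal M(U)$.

*Step 5: the splitting does not depend on the optimal point.* Let $S_k=\operatorname{Cov}(X|U_k)$, $C_0=G_kSG_k^T+\Sigma_k$ and $C_1=G_kS_kG_k^T+\Sigma_k$. The derivatives of $I_\tau(U_k;Y_k)$ with respect to $\Sigma_k$ and $G_k$ are

$$\tfrac12(C_0^{-1}-C_1^{-1})\qquad\text{and}\qquad C_0^{-1}G_kS-C_1^{-1}G_kS_k.$$

By (17), these are the same for all optimal dirty paper points, whatever their order. The first determines $C_1$, and the second then determines $G_kS_k$. Hence they determine

$$\mathbb E[Y_k|U_k]=G_k(S-S_k)S^{-1}X.$$

By Step 3, they determine $U_k$ up to an invertible linear map. Such maps do not change $\mathcal M(U)$.

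Every maximizer on $\mathcal C(\tau^*,S)$ is a convex combination of optimal dirty paper points. All maximizers therefore lie in the one convex set $\mathcal M(U)$ and satisfy $R_k\ge z_k$. The inclusions $\mathcal M(U)\subseteq\mathcal O(S,E)\subseteq\mathcal C(\tau^*,S)$ complete the proof. $\square$

## 6 Universal Decoding

Call $\mathbf x$ *$\delta$-typical* if $(1-\delta)S\preceq\hat S(\mathbf x)\preceq S$. Such a codeword satisfies the covariance constraint.

### 6.1 Analysis of the MMI Metric

**Lemma 5.** Fix a user $k$, and let $(B,U)$ be as in Lemma 2, with $\Phi=\Phi_k(U|B)>0$ and parameter $\rho$. Let $0\le R<\Phi$, and let $L\ge\rho$ be an integer. The following holds for all sufficiently small $\delta>0$ and all sufficiently large $n$.

Let $\mathbf x$ be $\delta$-typical, let $(\mathbf b,\mathbf u)$ be its image, and let $\mathbf y$ be the output of $W_k$. Consider at most $e^{nR}$ random competitors $\mathbf u'$, independent of $\mathbf y$ and arranged in mutually independent groups. Assume that each $(\mathbf b,\mathbf u')$ has full column rank. Assume also that the law of each $\mathbf u'$ is invariant under the orthogonal maps of $\mathbb R^n$ that fix the columns of $\mathbf b$.

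Then the probability that at least $L$ groups contain a competitor with

$$\hat I(\mathbf u';\mathbf y|\mathbf b)\ge\hat I(\mathbf u;\mathbf y|\mathbf b)$$

is at most $e^{-nE_k}$.

**Proof.** Condition on $\mathbf y$. By invariance, $\exp\{-2\hat I(\mathbf u';\mathbf y|\mathbf b)\}$ has Wilks' distribution [25, Section 8.4]. That is, it is a product of independent $\mathrm{Beta}(\alpha_j,r_k/2)$ variables, where

$$\alpha_j=(n-\dim B-r_k-j+1)/2,\qquad1\le j\le\dim U.$$

A $\mathrm{Beta}(\alpha,\beta)$ variable has moment of order $-s$ equal to

$$\frac{\Gamma(\alpha-s)\,\Gamma(\alpha+\beta)}{\Gamma(\alpha)\,\Gamma(\alpha+\beta-s)}.$$

For $s=(n-2r)/2$, each $\alpha_j-s$ is a constant that is at least $1/2$. Hence $\mathbb E\exp\{(n-2r)\hat I(\mathbf u';\mathbf y|\mathbf b)\}\le n^\kappa$ for some constant $\kappa$.

By Markov's inequality, the conditional probabilities that the individual groups contain a successful competitor add up to at most

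$$p=n^\kappa e^{nR}\exp\{-(n-2r)\hat I(\mathbf u;\mathbf y|\mathbf b)\}.$$

The groups are independent, so at least $L$ of them succeed with probability at most $\min\{1,p^L\}\le p^\rho$.

We now compare $\hat I$ with the function $i$ of Lemma 2. The empirical average of a Gaussian log-density depends only on the empirical covariance. Therefore

$$\frac1n\sum_t\log p_\tau(u_t|y_t,b_t)\le-\hat h(\mathbf u|\mathbf y,\mathbf b).$$

Typicality gives $\frac1n\sum_t\log p(u_t|b_t)=-\hat h(\mathbf u|\mathbf b)+O(\delta)$. Subtracting, we obtain

$$\hat I(\mathbf u;\mathbf y|\mathbf b)\ge\frac1n\sum_ti(x_t,y_t)-O(\delta).$$

Put $\theta=1-2r/n$. By Jensen's inequality and (7),

$$\mathbb E\,p^\rho\le e^{n(\rho R+O(\delta))+o(n)}\Big(\mathbb E\,e^{-\rho\sum_ti(x_t,Y_t)}\Big)^\theta=e^{n(\rho R+O(\delta))+o(n)}\,e^{-\theta\sum_tc(x_t)}.$$

By typicality, $\frac1n\sum_tc(x_t)=E_k+\rho\Phi+O(\delta)$. The exponent of our bound is thus $E_k+\rho(\Phi-R)-O(\delta)-o(1)$, which exceeds $E_k$. $\square$

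### 6.2 Private Messages

**Lemma 6.** Suppose that $R\ge0$ satisfies every subset inequality in (3) strictly. Suppose also that $L_k\ge\rho_k$, where $\rho_k$ is the parameter of $U_k$ in Lemma 2. Then $R\in\mathcal R(E)$, and it is achieved with the decoders (4).

**Proof.** Choose binning rates $R_k'$ slightly below $\Phi_k(U_k)-R_k$, so that $\sum_{k\in J}R_k'>T(J)$ for every nonempty $J$. The bin of each message of user $k$ consists of $n$ sub-bins. Each sub-bin holds $\lceil e^{nR_k'}\rceil$ independent codewords, whose rows are i.i.d. copies of $U_k$.

Call a tuple $(\mathbf u_1,\dots,\mathbf u_K)$ *good* if applying $A^{-1}$ row by row gives a $\delta$-typical $\mathbf x$. For $\ell=1,\dots,n$, the encoder searches the $\ell$-th sub-bins of the $K$ messages for a good tuple. It sends the $\mathbf x$ of the first one it finds. If there is none, it sends zero and we count an error.

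We bound the probability of this failure by the second moment method of [24]. Let $p_J$ be the joint density of $n$ i.i.d. copies of $U_J$, and let $q_J$ be the product of their marginal densities over $k\in J$. Omit the subscript when $J$ is the set of all users, and write $T$ for the corresponding $T(J)$.

On the good set, $\frac1n\log(p_J/q_J)=T(J)+O(\delta)$ for every $J$. Under $p$, the good set has probability bounded away from zero. Indeed, $\sqrt n(\hat S-S)$ converges in law to a Gaussian symmetric matrix with full support. Under $q$, the good set therefore has probability at least $e^{-n(T+O(\delta))-O(1)}$.

Now fix the coordinates in $J$ of a good tuple, and draw the other coordinates afresh. From the identity

$$q_{J^c}=p(\cdot\,|\mathbf u_J)\,\frac{q}{p}\,\frac{p_J}{q_J},$$

the new tuple is good with probability at most $e^{-n(T-T(J)-O(\delta))}$.

Let $N$ be the number of good tuples for one value of $\ell$. Classifying pairs of tuples by the set $J$ of codewords that they share gives

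$$\Pr\{N=0\}\le\frac{\operatorname{Var}N}{(\mathbb EN)^2}\le O(1)\sum_{J\ne\emptyset}\exp\Big\{-n\Big(\sum_{k\in J}R_k'-T(J)-O(\delta)\Big)\Big\}.$$

For small $\delta$, this is exponentially small. The $n$ searches are independent, so the encoder fails with probability at most $e^{-\gamma n^2}$ for some $\gamma>0$.

The transmitted word depends only on the bins of the true messages. The other bins of user $k$ are therefore independent of $(\mathbf x,\mathbf y_k)$ and of one another. They contain $e^{n(R_k+R_k')+o(n)}$ rotation-invariant codewords in total, and $R_k+R_k'<\Phi_k(U_k)$.

Apply Lemma 5 with these bins as the groups. It gives $\mathbb EP_{e,k}\le e^{-nE_k}+e^{-\gamma n^2}$. Averaging $\sum_ke^{nE_k}P_{e,k}$ over the ensemble shows that one code attains all $K$ exponents. $\square$

**Proof of Theorem 1.** Lemma 1 gives $\mathcal R(E)\subseteq\mathcal O(S,E)$, and Lemma 3 gives $\mathcal I(S,E)\subseteq\mathcal O(S,E)$.

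Conversely, let $R\in\mathcal O(S,E)$ and $R^\epsilon=(1-\epsilon)R$, with $0<\epsilon<1$. The set $\mathcal O(S,E)$ is compact and convex, and by Lemma 4 it contains a positive vector. Hence it contains points that strictly dominate $R^\epsilon$. Among these, let $R'$ maximize

$$\sum_k\log(R_k'-R_k^\epsilon).$$

By first-order optimality, $R'$ maximizes $w\cdot R$ on $\mathcal O(S,E)$ for the positive weights $w_k=1/(R_k'-R_k^\epsilon)$.

Lemma 4 provides a splitting with $R'\in\mathcal M(U)$ and $\Phi_k(U_k)\ge R_k'\ge z_k$. Thus $R^\epsilon$ satisfies the subset inequalities in (3) strictly, and (8) gives $\rho_k\le\bar\rho_k$. By Lemma 6, $R^\epsilon$ lies in $\mathcal R(E)\cap\mathcal I(S,E)$. Letting $\epsilon\to0$ proves the equality of the three regions. The formula for the weighted sum rate is part of Lemma 4. $\square$

### 6.3 The Asymmetric Broadcast Channel

**Proof of Theorem 2.** A code for the ABC is also a code for private messages, so Lemma 1 gives $R\in\mathcal O(S,E)$. Applying Lemma 1 to receiver 1 alone, with the pair of messages as its message, gives $R_1+R_2\le\Phi_1(X)$.

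For achievability, take $R$ in the stated region and put $R^\epsilon=(1-\epsilon)R$. Let $R'\in\mathcal O(S,E)$ maximize

$$\log(R_2'-R_2^\epsilon)+\log(R_1'+R_2'-R_1^\epsilon-R_2^\epsilon).$$

Then $R'$ maximizes $w\cdot R$ on $\mathcal O(S,E)$ for some weights $w_2>w_1>0$. Let $(U_1,U_2)$ be the splitting of Lemma 4.

We claim that $R_2'=\Phi_2(U_2)$. Otherwise we could move a little rate from user 1 to user 2 without leaving $\mathcal M(U)$, because $R_1'\ge z_1>0$. This would increase $w\cdot R'$. The sum inequality in (3) now gives

$$z_1\le R_1'\le\Phi_1(U_1)-I(U_1;U_2)\le\Phi_1(X|U_2)\le\Phi_1(X).$$

The third inequality holds because $I_\tau(U_1;Y_1)-I(U_1;U_2)\le I_\tau(X;Y_1|U_2)$ for every $\tau$.

Move part of message 1 into the cloud index. We can then choose a satellite rate $R_s\in[0,R_1^\epsilon]$ and a cloud rate $R_c=R_1^\epsilon+R_2^\epsilon-R_s$ with

$$R_c<\Phi_2(U_2),\qquad R_s<\Phi_1(X|U_2),\qquad R_c+R_s<\Phi_1(X).\tag{18}$$

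Write $X$ as an invertible linear function of independent standard Gaussian vectors $(U,V)$, where $U$ is an invertible linear function of $U_2$. Draw the cloud centers independently and uniformly subject to $\mathbf u^T\mathbf u=nI$. Given each center, draw its satellites independently and uniformly subject to $\mathbf v^T\mathbf v=nI$ and $\mathbf u^T\mathbf v=0$. Every codeword then has empirical covariance exactly $S$.

Put $\ell_k=\lceil\bar\rho_k\rceil$. The decoders of Section 3.2 can fail only in one of three ways.

1. At receiver 2, at least $\ell_2$ wrong centers score as high as the true center.
2. At receiver 1, at least $\ell_1$ wrong satellites of the true cloud score as high as the true codeword. For these, $\hat I(\mathbf x';\mathbf y_1)=\hat I(\mathbf u;\mathbf y_1)+\hat I(\mathbf v';\mathbf y_1|\mathbf u)$, so the comparison is between conditional metrics.
3. At receiver 1, at least $\ell_1$ wrong clouds contain a codeword that scores as high as the true one.

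Lemma 5 bounds each event, using the corresponding inequality in (18). We apply it first to $U$, then to $V$ given $U$, and finally to $X$ with the clouds as groups. The three values of $\Phi$ are at least $z_2$, $z_1$ and $z_1$, so (8) shows that the list sizes suffice.

Choose one good code as in Lemma 6, and let $\epsilon\to0$. $\square$

The constructions in this section use only the decoders of Section 3.2, and the Appendix uses the same codes. This proves Theorem 4.

## Appendix

### Proof of Theorem 3

Let $Q^*$ be the unique maximizer of (2) at $(\tau^0,\Lambda_0,P)$, and let $F^*$ be the maximum. Suppose that a change of parameters lowers the objective weakly at every $Q$ and strictly at $Q^*$. By uniqueness, it then lowers the maximum strictly. Since every $Q_k^*$ is positive definite, this applies to two changes:

- (a) replacing $\Lambda_0$ by $\Lambda_0+vv^T$, where $v\ne0$;
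- (b) replacing one noise covariance by $sI$, where $s>1$.

Let $\mathcal S=\{S\succeq0:\operatorname{tr}\Lambda_0S\le P\}$. If $S\in\mathcal S$ and $Sv=0$, then $\operatorname{tr}(\Lambda_0+vv^T)S\le P$. By (a), $f_w(\tau^0,S)<F^*$. Continuity and compactness give $\lambda_0,\eta>0$ such that

$$S\in\mathcal S,\ \lambda_{\min}(S)<\lambda_0\quad\Longrightarrow\quad f_w(\tau^0,S)\le F^*-\eta.\tag{19}$$

The largest eigenvalue is bounded on $\mathcal S$. Hence there is $\epsilon>0$ such that Theorem 1 applies, with all $L_k=1$, whenever $S\in\mathcal S$, $\lambda_{\min}(S)\ge\lambda_0$ and $\max_kE_k\le\epsilon$.

Choose $s>1$ with $\frac{r_k}2(s-1-\log s)\le\epsilon$ for all $k$. If $E_k>\epsilon$, then the test channel that changes only the $k$-th noise covariance to $sI$ belongs to $\mathcal B$, for every $S$. By (b), we may decrease $\eta$ so that

$$\max_kE_k>\epsilon,\ S\in\mathcal S,\ R\in\mathcal O(S,E)\quad\Longrightarrow\quad w\cdot R\le F^*-\eta.\tag{20}$$

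Now let $w\cdot R>F^*-\eta$. Statement 1 implies statement 2 by Lemma 1, and statement 3 implies statement 2 by Lemma 3.

Assume statement 2. Since $\mathcal O(S,E)\subseteq\mathcal C(\tau^0,S)$, (19) gives $\lambda_{\min}(S)\ge\lambda_0$. Also, (20) gives $\max_kE_k\le\epsilon$. Theorem 1 then yields statements 1 and 3, because $\hat S(\mathbf x)\preceq S$ implies the power constraint.

Finally, let all $r_k=1$, and let $R^*>0$ be a capacity boundary point with a nonzero supporting weight $w\ge0$. In the dual multiple-access channel, $R^*$ is achieved by powers $Q_k$ that are all positive and that maximize (2). If some $w_j$ were zero, moving user $j$'s power to a user of positive weight would increase the objective. Hence $w>0$, and its maximizer is positive, as required. $\square$
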